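\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\hm}{\mathcal H^{n-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\medskip\noindent$\bullet$\ }
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Smooth Solutions of the Chord Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every index $q>0$, the chord Minkowski problem is known to be solvable among general convex bodies. It is shown that in $\R^3$ smooth positive data have a smooth, positively curved solution for every $q>0$. This is false at $q=0$. In $\rn$ the same conclusion is obtained for $q>2(n-3)/(n+1)$, and for all $0<q<1$ the solution is shown to be smooth off a closed set of Hausdorff dimension at most $n-3-q$. The main tool is an integral estimate for the gradient of the mean curvature.
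\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem has two halves. The first asks which measures are generated by convex bodies, and the second asks whether a regular measure comes from a regular body. For surface area measure, the first half is due to Minkowski, Aleksandrov, and Fenchel \& Jessen (see Schneider \cite{S14}). The second was settled in $\R^3$ by Nirenberg \cite{Ni} and Pogorelov, and in higher dimensions by Pogorelov \cite{Po}, Cheng--Yau \cite{CY} and Caffarelli \cite{C90a,C90b,C91}. For the chord measures of integral geometry, the first half was solved by Lutwak, Xi, Yang and Zhang \cite{LXYZ}. This paper concerns the second.

\medskip\noindent
{\bf Chord Measures.}
Let $K\subset\rn$, $n\ge2$, be a convex body, and let $q>0$. The chord integral $I_q(K)$ is the integral of $|K\cap\ell|^q$ over all lines $\ell$. Its first variation is the chord measure
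\[
F_q(K,E)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(E)}\wt V_{q-1}(K,z)\,d\hm(z),\qquad\text{Borel }E\subset\sn,
\]
where
\[
\wt V_{q-1}(K,z)=\frac1n\int_{\{v\in\sn:\ \rho_{K,z}(v)>0\}}\rho_{K,z}(v)^{q-1}\,dv .
\]
Here $\nu_K$ is the Gauss map, $\rho_{K,z}$ is the radial function of $K$ about $z$, and $\omega_n$ is the volume of the unit ball. The measure $F_1$ is surface area measure, and $F_0$ is defined in \cite{LXYZ} as a multiple of the area measure $S_{n-2}$.

\medskip\noindent
{\bf The Chord Minkowski Problem.}
Theorem 1.1 of \cite{LXYZ} says that, for $q>0$, a finite measure on $\sn$ has the form $F_q(K,\cdot)$ exactly when its centroid is the origin and no closed hemisphere carries all of its mass. If the measure has a density $f$, the support function $h$ of $K$ is a weak solution of
\begin{equation}\label{pde}
\frac{2q}{\omega_n}\,\wt V_{q-1}(K,\nabla h)\,\det(\nabla_{ij}h+h\delta_{ij})=f\qquad\text{on }\sn .
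\end{equation}
Uniqueness up to translation is now known for $0<q\le n+3$, by the work of Li--Wan--Zhang \cite{LWZ} and Liu--Lu--Sun \cite{LLS}. These results leave the following question, which is raised by Meng--Xi--Yang--Zhang \cite{MXYZ} for a larger family of measures and for H\"older densities.

\medskip\noindent
{\bf The Regularity Problem.} {\it If $f$ is smooth and positive, is the solution of \eqref{pde} smooth?}

\medskip
When $q\ge1$, the factor $\wt V_{q-1}$ lies between positive constants, so Caffarelli's theory applies. Hu, Huang and Lu \cite{HHL} combined this with boundary estimates for Riesz potentials to prove regularity in the even chord log-Minkowski problem for $1\le q\le n+1$. They also constructed smooth solutions by a flow for $q>3$; see \cite{HHLW} for the $L_p$ problem.

When $0<q<1$, the factor $\wt V_{q-1}$ is a multiple of the fractional mean curvature of $\partial K$. This operator has order $2-q$ and may be infinite on a convex boundary. The estimate for it in \cite{HHL} presupposes that $\partial K$ is $C^{1,\alpha}$ with $\alpha>1-q$, and for small $q$ that is almost two full derivatives.

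We solve the regularity problem in $\R^3$ for the whole range of the existence theorem. A body is of class $C^\infty_+$ if its boundary is smooth and has positive Gauss curvature.

\begin{theo}\label{T1}
Let $n\in\{2,3\}$ and $q>0$, and let $f\in C^\infty(\sn)$ be positive. There is a convex body $K\subset\rn$ of class $C^\infty_+$ with $dF_q(K,\cdot)=f\,dv$ if and only if
\begin{equation}\label{cent}
\int_{\sn}v\,f(v)\,dv=0 .
\end{equation}
\end{theo}

For $n=3$ the statement fails at $q=0$ (Remark \ref{zero}). Theorem \ref{T1} is the low-dimensional case of the next result.

\begin{theo}\label{T2}
Let $n\ge2$ and $q>0$. Suppose $K\subset\rn$ is a convex body with $dF_q(K,\cdot)=f\,dv$, where $f$ is positive and H\"older continuous. Put
\[
\Sigma=\{z\in\partial K:\wt V_{q-1}(K,z)=\infty\}.
\]
\begin{enumerate}
\item[(a)] The body $K$ is strictly convex and $C^1$, and $\Sigma$ is closed. The hypersurface $\partial K\setminus\Sigma$ has positive Gauss curvature, and it is $C^{l+2,\alpha}$ whenever $f\in C^{l,\alpha}$, with $l\ge0$ and $0<\alpha<1$.
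\item[(b)] If $f$ is Lipschitz and $q>2(n-3)/(n+1)$, then $\Sigma=\varnothing$.
\item[(c)] If $f$ is Lipschitz, $n\ge4$ and $0<q<1$, then the Hausdorff dimension of $\Sigma$ is at most $n-3-q$.
\end{enumerate}
\end{theo}

Thus there are no singular points for $q>2/5$ in $\R^4$, or for $q>2/3$ in $\R^5$. For $q\ge1$ the set $\Sigma$ is trivially empty. In that range the proof is essentially the one in \cite{HHL}, and it is included only for completeness.

Parts (b) and (c) come from two inequalities that point in opposite directions. Let $\kappa$ be the Gauss curvature, $M$ the sum of the principal curvatures, and $W$ the fractional mean curvature. Every body of class $C^\infty_+$ satisfies
\[
\int_{\partial K}\kappa\,\frac{|\nabla M|^2}{M}\le\int_{\partial K}M\,\frac{|\nabla\kappa|^2}{\kappa}.
\]
On the other hand, $W$ is essentially a Riesz potential of $M$, and we show that
\[
\int_{\partial K}M\,\frac{|\nabla W|^2}{W}\le\vartheta\int_{\partial K}W\,\frac{|\nabla M|^2}{M}+\text{lower order terms},
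\]
with $\vartheta<1$ for every $0<q<1$. Equation \eqref{pde} says that $\kappa$ is a multiple of $W/f$, so together the two inequalities bound $\nabla M$.

The first inequality is an integrated form of the Laplacian computation of Aubin \cite{Au} and Yau \cite{Ya}. It is close in spirit to Kolesnikov's Sobolev estimates in terms of Fisher information \cite{Ko}. The second sharpens the Cauchy--Schwarz argument by which convolution decreases Fisher information \cite{Bl}. Part (a) adapts the doubling and perturbation methods of Caffarelli \cite{C90b,C91}. Doubling conditions were used for the capacitary Minkowski problem by Jerison \cite{Je}, and recently for Riesz capacity in \cite{Ri}.

Two questions are not settled here. We do not decide whether $\Sigma$ is always empty when $n\ge4$ and $q<1$ lies outside the range in (b). Nor do we prove (b) and (c) for densities that are only H\"older continuous.

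\section{Preliminaries}

Throughout, $d=n-1$ and $s=1-q$. We write $B_r$ for the centered ball of radius $r$ in $\R^d$, and $B(z,r)$ for a ball in $\rn$. Lebesgue measure is $|\cdot|$, and $\fint$ is an average. Integrals over hypersurfaces are taken with respect to surface measure. The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. For non-integer $a>0$, $C^a$ is the usual H\"older class.

\di{\bf Chord Integrals.}
The following facts are in \cite{LXYZ}; see Section 3 and Theorems 4.3 and 5.5 there. The functional $I_q$ is continuous on compact convex sets and vanishes on those with empty interior. The measure $F_q(K,\cdot)$ is finite, translation invariant, and homogeneous of degree $n+q-2$ in $K$. If $g\in C(\sn)$ and $[\,\cdot\,]$ denotes the Wulff shape, then
\begin{equation}\label{var}
\begin{gathered}
\int_{\sn}h_K\,dF_q(K,\cdot)=(n+q-1)I_q(K),\\
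\frac d{dt}\Big|_{t=0}I_q([h_K+tg])=\int_{\sn}g\,dF_q(K,\cdot).
\end{gathered}
\end{equation}
We also quote \cite[Theorem 1.1 and Section 8.1]{LLS}: {\it if $0<q<1$ and $F_q(K,\cdot)=F_q(L,\cdot)$, then $K$ and $L$ are translates.} This serves only to identify the body in Theorem \ref{T2}(b),(c) with the one we construct. Theorem \ref{T1} does not depend on it.

\di{\bf Fractional Mean Curvature.}
Let $0<q<1$ and $0\le\eps\le1$, and put $j_\eps(r)=(r^2+\eps^2)^{-(n+s)/2}$. If $K$ has a unique supporting half-space $\Pi_z\supset K$ at $z\in\partial K$, define
\[
W_{K,\eps}(z)=\int_{\Pi_z\setminus K}j_\eps(|y-z|)\,dy .
\]
This has a positive lower bound that depends only on $n$, $q$ and the diameter of $K$. Also define
\[
P_\eps(K)=\int_K\int_{\rn\setminus K}j_\eps(|y-z|)\,dy\,dz .
\]
Polar coordinates and \cite[Lemma 3.3]{LXYZ} give the known identities (see \cite{Lu,HHL})
\[
W_{K,0}=\frac ns\,\wt V_{q-1}(K,\cdot),\qquad P_0=\frac{n\omega_n}{qs}\,I_q .
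\]
For $\eps>0$, the function $W_{K,\eps}$ is the restriction of the smooth function
\begin{equation}\label{Weps}
W_{K,\eps}(z)=\frac12\int_{\rn}j_\eps(|y|)\,dy-\int_Kj_\eps(|y-z|)\,dy,\qquad z\in\rn .
\end{equation}

\di{\bf Gauge Charts.}
Let the origin be interior to $K$, and take any unit vector as the last coordinate direction. For $x\in\R^d$ put
\[
u(x)=1/\rho_{K,0}(x,1),\qquad z(x)=(x,1)/u(x)\in\partial K .
\]
The function $u$ is positive, convex and globally Lipschitz, and it grows linearly. At a point $x$ of differentiability, $N=(\nabla u,\,u-x\cdot\nabla u)$ is an outer normal at $z(x)$, and $\ell_x$ denotes the affine function tangent to $u$.

Suppose $dF_q(K,\cdot)=f\,dv$, with $f$ positive and continuous. The area element of $\partial K$ is $|N|u^{-n}dx$, and in the variable $p=\nabla u$ spherical measure is $u|N|^{-n}dp$. The normals attained at more than one point form a Lebesgue null set, and hence an $F_q(K,\cdot)$-null set. Therefore, in the sense of Aleksandrov,
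\begin{equation}\label{MA}
\det D^2u=\frac{2q}{\omega_n}\Big(\frac{|N|}u\Big)^{n+1}\frac{\wt V_{q-1}(K,z(x))}{f(N/|N|)} .
\end{equation}

Let $0<q<1$. For $0<\delta\le\infty$ put
\[
u[x;y]=u(x+y)+u(x-y)-2u(x),\qquad
\Lambda_\delta(x)=\int_{B_\delta}\frac{u[x;y]}{|y|^{n+s}}\,dy,\qquad\Lambda=\Lambda_\infty .
\]
The projective map $(x,t)\mapsto(x,1)/t$ is locally bi-Lipschitz on $\{t>0\}$. Within this half-space it takes the epigraph of $u$ to $K$, and the epigraph of $\ell_x$ to $\Pi_{z(x)}$. A point over $x+y$ that lies between the two graphs is at distance $\approx|y|$ from $(x,u(x))$. Thus the contributions of small scales to $W_{K,0}(z(x))$ and to $\Lambda(x)$ are comparable, and the remaining contributions are $\approx1$. So, at points of differentiability in a fixed bounded set,
\begin{equation}\label{comp}
W_{K,0}(z(x))\approx\Lambda(x).
\end{equation}
For the same reason there is $c>0$ such that, for small $\delta$,
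\begin{equation}\label{split}
0\le W_{K,0}(z(x))-W^\delta(x)\lesssim\Lambda_\delta(x),
\end{equation}
where $W^\delta(x)$ is the part of the integral $W_{K,0}(z(x))$ over $|y-z(x)|>c\delta$. We have $W^\delta\gtrsim1$, and $W^\delta$ is continuous if $K$ is $C^1$.

\di{\bf The Monge--Amp\`ere Equation.}
General references are \cite{Fi,Gu}. A {\it section} of $u$ is a non-empty bounded set $T=\{w<0\}$, where $u-w$ is affine. Its {\it height} is $t=-\min w$, and $\theta T$ is its dilate about the centroid. We have $w\le-c_dt$ on $\frac12T$. A point of $\theta T$, $\theta<1$, divides each chord through it, and each width of $T$, in a ratio bounded in terms of $\theta$ and $d$. The gradient bound for convex functions and Aleksandrov's maximum principle give, with dimensional constants,
\begin{gather}
|T|\,|\partial u(\tfrac12T)|\lesssim t^d\lesssim|T|\,|\partial u(T)|,\label{M1}\\
|w(x)|^d\lesssim(1-\theta)\,|T|\,|\partial u(T)|,\qquad x\in T\setminus\theta T.\label{M2}
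\end{gather}
By {\it Caffarelli's theorem} \cite{C90b,C91} we mean the following statement, which includes Schauder theory. Let $u$ be a strictly convex Aleksandrov solution of $\det D^2u=\varrho$, with $\varrho$ locally between positive constants. Then $u$ is locally $C^a$ for some $a>1$. If $\varrho\in C^{a'}$ for a non-integer $a'>0$, then $u$ is locally $C^{a'+2}$.

\section{Regularity at Points of Finite Fractional Mean Curvature}

In this section we prove Theorem \ref{T2}(a). We work in a gauge chart. The first lemma estimates averages of $\Lambda_\delta$ over sections, and uses only convexity.

\begin{lemm}\label{avg}
Let $0<q<1$, and let $T=\{w<0\}$ be a section of height $t$. For $a\in T$ and $0<\delta\le\infty$,
\begin{equation}\label{avg1}
\fint_T\Lambda_\delta\le\frac{4d}q\int_{\R^d}\frac{w_+(a+y)}{|y|^{n+s}}\min\Big\{1,\frac\delta{|y|}\Big\}^qdy .
\end{equation}
If $w(a)\le-ct$ with $c>0$, then
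\begin{equation}\label{avg2}
\fint_T\Lambda\le C(n,q,c)\,\Lambda(a).
\end{equation}
\end{lemm}

\begin{proof}
Fix $y\ne0$, and identify a chord of $T$ in the direction of $y$ with an interval $(\alpha,\beta)$. Put $r=|y|$ and $m=\min\{r,\beta-\alpha\}$. Then
\[
\int_\alpha^\beta\big(w(\tau+r)-w(\tau)\big)d\tau=\int_\alpha^\beta w_+(\tau+r)\,d\tau-\int_0^mw(\beta-\tau)\,d\tau .
\]
By convexity, $-w(\beta-\tau)\le w(\beta+\tau)$, and $w$ increases beyond $\beta$. So the second term on the right, with its sign, is at most the first. Integrating over parallel chords gives
\[
\int_Tu[x;y]\,dx\le2\int_T\big(w_+(x+y)+w_+(x-y)\big)dx .
\]
Write $x\in T$ as $\lambda a+(1-\lambda)x'$ with $x'\in\partial T$. Then $w_+(x+y)\le\lambda w_+(a+y/\lambda)$, whence
\[
\int_{B_\delta}\frac{w_+(x+y)}{|y|^{n+s}}\,dy\le\lambda^{-s}\int_{B_{\delta/\lambda}}\frac{w_+(a+y)}{|y|^{n+s}}\,dy .
\]
For $x$ uniformly distributed in $T$, the variable $\lambda$ has density $d(1-\lambda)^{d-1}\le d$. Integration in $\lambda$ gives \eqref{avg1}.

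Now suppose $w(a)\le-ct$, and let $L=1+1/c$. Convexity gives
\[
w(a+Ly)\ge Lw(a+y)-(L-1)w(a)\ge Lw(a+y)+t .
\]
Since $w(a-Ly)\ge-t$ and $u[a;Ly]\ge0$, we get $u[a;Ly]\ge w_+(a+y)$. So \eqref{avg2} follows from \eqref{avg1} with $\delta=\infty$.
\end{proof}

Let $K$ be as in Theorem \ref{T2}. In every gauge chart and for every $R$,
\begin{equation}\label{dbl}
|\partial u(T)|\le C_R\,|\partial u(\tfrac12T)|\qquad\text{for all sections }T\subset B_R .
\end{equation}
For $q<1$ this follows from \eqref{MA}, \eqref{comp} and \eqref{avg2}. For $q\ge1$ it holds because the right side of \eqref{MA} is locally between positive constants. The next lemma is Caffarelli's argument \cite{C90a,C91}.

\begin{lemm}\label{strict}
If \eqref{dbl} holds in every gauge chart, then $K$ is strictly convex and $C^1$. In each chart and for each $R$, there is $\theta<1$ such that
\begin{equation}\label{bal}
\{w\le-t/2\}\subset\theta T
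\end{equation}
for every section $T=\{w<0\}\subset B_R$ of height $t$.
\end{lemm}

\begin{proof}
By \eqref{dbl} and \eqref{M1}, $|T||\partial u(T)|\lesssim t^d$. So \eqref{M2} gives \eqref{bal}.

Suppose $\partial K$ contains a segment, and take an outer normal along it as the last coordinate direction. Then $F=\{u=\min u\}$ is compact and is not a point. Choose a unit vector $e$ for which $x\cdot e$ ranges on $F$ over an interval $[\alpha,\beta]$ with $\alpha<\beta$. Consider the sections defined by
\[
w=u-\min u-\tau(x\cdot e-\alpha),\qquad\tau\to0^+ .
\]
They converge to $F$, and their heights are $\tau(\beta-\alpha+o(1))$. A point of $F$ with $x\cdot e=\beta$ therefore lies in $\theta T$ by \eqref{bal}. But it divides the width of $T$ in the direction $e$ in a ratio that tends to $0$, a contradiction.

Suppose $u$ is not differentiable at $x_0$. Choose $e$ so that $p\cdot e$ is not constant on $\partial u(x_0)$, and let $\ell$ be a supporting affine function at $x_0$ whose slope maximizes $p\cdot e$. As $r\to0^+$,
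\[
(u-\ell)(x_0+re)=o(r),\qquad(u-\ell)(x_0-re)\ge cr .
\]
By strict convexity, the sections $\{u<\ell+t\}$ shrink to $x_0$ as $t\to0$. The point $x_0$ divides their chords parallel to $e$ in a ratio that tends to $0$. This again contradicts \eqref{bal}.
\end{proof}

From now on write
\[
S(x,t)=\{u<\ell_x+t\},\qquad r(x,t)=\operatorname{dist}(x,\partial S(x,t)).
\]
The following proposition passes from finiteness at one point to regularity in a neighborhood.

\begin{prop}\label{epsreg}
Let $K$ be as in Theorem \ref{T2}, with $0<q<1$. If $\Lambda(x_0)<\infty$, then $u$ is $C^a$ near $x_0$ for some $a>1+s$.
\end{prop}

\begin{proof}
Fix $\beta$ with $1/2<\beta<1/(1+s)$, and denote the right side of \eqref{MA} by $\varrho$. All sections below lie in a fixed ball about $x_0$.

We first show that there are $\sigma,\tau\in(0,1)$ such that, for every constant $\varrho_0>0$,
\begin{equation}\label{step}
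\fint_{S(x,t)}|\varrho/\varrho_0-1|\le\sigma\quad\Longrightarrow\quad r(x,\tau t)\ge\tau^\beta r(x,t).
\end{equation}
It is enough to prove $\tau^\beta(S(x,t)-x)\subset S(x,\tau t)-x$, which is an affinely invariant statement. So we may assume that $S=S(x,t)$ lies between concentric balls of radii $1$ and $d$, and that $\varrho_0=1$. For small $\sigma$, \eqref{M1} gives $t\approx1$, and \eqref{bal} gives $\operatorname{dist}(x,\partial S)\gtrsim1$.

Put $w=u-\ell_x-t$. Let $w_0$ and $w_1$ be the convex functions on $S$ that vanish on $\partial S$ and have Monge--Amp\`ere densities $1$ and $|\varrho-1|$. The comparison principle gives $w+w_1\le w_0$ and $w_0+w_1\le w$. Hence $|w-w_0|\le|w_1|\lesssim\sigma^{1/d}$. Pogorelov's interior estimate bounds $D^2w_0$ in a fixed neighborhood of $x$. So for small $\tau$ and $y\in\tau^\beta(S-x)$,
\[
(u-\ell_x)(x+y)\le u[x;y]\le C\tau^{2\beta}+C\sigma^{1/d}.
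\]
This is less than $\tau t$ if first $\tau$ and then $\sigma$ are small. Thus \eqref{step} holds.

For $t\ge0$ define
\[
J_\delta(x,t)=\int_{\R^d}\frac{(u-\ell_x-t)_+(x+y)}{|y|^{n+s}}\min\Big\{1,\frac\delta{|y|}\Big\}^qdy .
\]
We have $\varrho=g\,W_{K,0}\circ z$ with $g$ positive and continuous. Take $\varrho_0=g(x_0)W^\delta(x_0)$. By \eqref{split} and \eqref{avg1}, for each small $\delta$ there is a neighborhood $U_\delta$ of $x_0$ such that
\begin{equation}\label{osc}
\fint_{S(x,t)}|\varrho/\varrho_0-1|\le\frac\sigma2+C_1J_\delta(x,t)\qquad\text{if }S(x,t)\subset U_\delta,
\end{equation}
where $C_1$ does not depend on $\delta$. Since $\Lambda(x_0)<\infty$, dominated convergence allows us to fix $\delta$ with $C_1J_\delta(x_0,0)<\sigma/4$. Moreover, by convexity,
\[
\sup_{x_0+B_r}(u-\ell_{x_0})\lesssim\fint_{x_0+B_{2r}}(u-\ell_{x_0})\lesssim r^{1+s}\Lambda_{2r}(x_0)=o(r^{1+s}).
\]
So $t/r(x_0,t)^{1+s}\to0$ as $t\to0$. For fixed $t>0$, both $J_\delta(x,t)$ and $r(x,t)$ are continuous in $x$. Given $\eta>0$, we can therefore choose $t_0>0$ so that, for all $x$ near $x_0$,
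\[
S(x,t_0)\subset U_\delta,\qquad C_1J_\delta(x,t_0)<\sigma/4,\qquad t_0/r(x,t_0)^{1+s}<\eta .
\]

Fix such an $x$, and put $t_i=\tau^it_0$ and $r_i=r(x,t_i)$. Suppose $C_1J_\delta(x,t_l)\le\sigma/2$ for all $l\le i$. By \eqref{osc} and \eqref{step}, $r_{l+1}\ge\tau^\beta r_l$ for these $l$. Consequently,
\[
J_\delta(x,t_{l+1})-J_\delta(x,t_l)\le t_l\int_{|y|\ge r_{l+1}}\frac{dy}{|y|^{n+s}}\le\frac{C\eta}\tau\,\tau^{(l+1)(1-\beta(1+s))}.
\]
These bounds have sum at most $\sigma/(4C_1)$ if $\eta$ is small. Then $C_1J_\delta(x,t_{i+1})\le\sigma/2$, and the induction continues. Thus $r_i\ge\tau^{i\beta}r_0$ for all $i$. This means that $(u-\ell_x)(x+y)\lesssim|y|^{1/\beta}$ for small $y$, uniformly for $x$ near $x_0$. So $u$ is $C^{1/\beta}$ there.
\end{proof}

Higher regularity rests on the next lemma. Closely related estimates are proved in \cite{HHL}.

\begin{lemm}\label{boot}
Let $q>0$. Suppose $\partial K$ is $C^a$ near $z_0$, where $a>\max\{1,1+s\}$ is not an integer. Then $\wt V_{q-1}(K,\cdot)$ is finite and H\"older continuous on $\partial K$ near $z_0$. If $a>2$, it is $C^{a'}$ there for every non-integer $a'$ with $0<a'<a-2+\min\{q,1\}$.
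\end{lemm}

\begin{proof}
Radial projection from $z\in\partial K$ gives
\[
n\wt V_{q-1}(K,z)=\int_{\partial K}\frac{(z'-z)\cdot\nu_K(z')}{|z'-z|^{n+s}}\,d\hm(z').
\]
Write $\partial K$ near $z_0$ as the Euclidean graph of a convex function $\varphi$, and use a dyadic partition of unity. Up to a smooth function of $z\in\rn$, the integral is the sum, over small dyadic $r$, of
\[
V_r(x)=r^{-s}\int_{\R^d}\psi(y)\,\frac{y\cdot\nabla\varphi(x+ry)-D_r(x,y)}{(|y|^2+D_r(x,y)^2)^{(n+s)/2}}\,dy .
\]
Here $\psi$ is smooth and supported in an annulus, and $D_r(x,y)=\int_0^1y\cdot\nabla\varphi(x+try)\,dt$. As functions of $x$, both $D_r$ and the numerator are bounded in $C^{a-1}$. The numerator is $O(r^{a-1})$ in $C^0$ if $a<2$, and $O(r)$ in $C^{a-2}$ if $a>2$. Hence $\|V_r\|_{C^{a-1}}\lesssim r^{-s}$, and
\[
\|V_r\|_{C^0}\lesssim r^{a-1-s}\quad(a<2),\qquad\|V_r\|_{C^{a-2}}\lesssim r^q\quad(a>2).
\]
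Interpolate and sum over $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(a)]
By Lemma \ref{strict}, $K$ is strictly convex and $C^1$. Let $z_0\in\partial K\setminus\Sigma$. The hypothesis of Lemma \ref{boot} holds at $z_0$, by \eqref{comp} and Proposition \ref{epsreg} if $q<1$, and by Caffarelli's theorem if $q\ge1$. So a neighborhood of $z_0$ misses $\Sigma$, and the right side of \eqref{MA} is positive and H\"older continuous there. By Caffarelli's theorem, $u\in C^a$ with $a>2$, and $D^2u$ is positive definite. Each further use of Lemma \ref{boot} and Caffarelli's theorem raises $a$ by at least $\frac12\min\{q,1\}$, until $a=l+2+\alpha$ is reached.
\end{proof}

\section{Two Inequalities for Mean Curvature}

For a body of class $C^\infty_+$, let $A=(A_{ij})$ be the second fundamental form and $(A^{ij})$ its inverse. Put $M=\tr A$ and $\kappa=\det A$. Since $A^{-1}\ge M^{-1}\mathrm{Id}$,
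\begin{equation}\label{triv}
|\nabla M|^2/M\le A^{-1}(\nabla M,\nabla M).
\end{equation}

\begin{lemm}\label{AY}
If $K$ is of class $C^\infty_+$, then
\[
\int_{\partial K}\kappa\,A^{-1}(\nabla M,\nabla M)\le\int_{\partial K}M\,\frac{|\nabla\kappa|^2}\kappa .
\]
\end{lemm}

\begin{proof}
Call the two integrals $X$ and $Y$. Simons' identity reads
\[
\Delta A_{ij}=\nabla_i\nabla_jM+M(A^2)_{ij}-|A|^2A_{ij}.
\]
Contract it with $A^{ij}$. In a principal frame, with principal curvatures $\kappa_i$, we get
\[
A^{ij}\nabla_i\nabla_jM=\Delta\log\kappa+\sum_{i,j,l}\frac{(\nabla_lA_{ij})^2}{\kappa_i\kappa_j}+\big(d|A|^2-M^2\big).
\]
The last term is nonnegative. In the sum keep only the terms with $l=j$. By the Codazzi equations and the Cauchy--Schwarz inequality, they give
\[
\sum_i\frac1{\kappa_i}\sum_j\frac{(\nabla_iA_{jj})^2}{\kappa_j}\ge\frac{A^{-1}(\nabla M,\nabla M)}M .
\]
Multiply by $\kappa M$ and integrate. The cofactor tensor $\kappa A^{ij}$ is divergence free, so
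\[
-X\ge-\int_{\partial K}\nabla M\cdot\nabla\kappa-Y+X .
\]
By \eqref{triv}, the remaining integral is at most $\sqrt{XY}$. Hence $2X\le\sqrt{XY}+Y$, and $X\le Y$.
\end{proof}

With $\vartheta_0=1$, the next lemma would be the Cauchy--Schwarz inequality. The strict gain is what allows $q$ to be arbitrarily small.

\begin{lemm}\label{CS}
Let $0<q<1$. Suppose $k$ is a positive $C^1$ function on $(0,\infty)$ with
\begin{equation}\label{kcond}
0\le-rk'(r)\le(d-q)k(r).
\end{equation}
There is $\vartheta_0<1$, depending only on $d$ and $q$, such that
\[
\Big|\int_{\R^d}k(|x|)\nabla g\,dx\Big|^2\le\vartheta_0\int_{\R^d}k(|x|)\,g\,dx\int_{\R^d}k(|x|)\frac{|\nabla g|^2}g\,dx
\]
whenever $g=\phi^2$ with $\phi\in C^1_c(\R^d)$. Here $|\nabla g|^2/g$ means $4|\nabla\phi|^2$.
\end{lemm}

\begin{proof}
We may assume the left side is not zero. Put $\xi=\int k\nabla g\big/\int kg$. Condition \eqref{kcond} is preserved by dilations, so we may assume $|\xi|=1$. With $r=|x|$ and $k_1=k(\max\{r,2d\})$, define the vector fields
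\[
Y_1=k_1\,\xi,\qquad Y_2=(1-r)_+\,k(r)\,x .
\]
By \eqref{kcond}, $|\nabla k_1|\le k_1/2$ and $\Div(kx)\ge qk$. Hence
\[
\Div Y_1+\xi\cdot Y_1\ge k_1/2,\qquad\Div Y_2+\xi\cdot Y_2\ge(q-3r)\,k\,\mathbf 1_{\{r<1\}} .
\]
For $r\ge q/6$, \eqref{kcond} gives $k\le(12d/q)^dk_1$. So $Y=Y_2+8(12d/q)^dY_1$ satisfies
\[
\Div Y+\xi\cdot Y\ge qk/2,\qquad|Y|\le C(d,q)\,k .
\]
Since $k=O(r^{q-d})$ near $0$, integration by parts produces no term at the origin. Thus
\[
\frac q2\int kg\le-\int Y\cdot(\nabla g-g\xi)\le C\Big(\int kg\Big)^{1/2}\Big(\int k\,|2\nabla\phi-\phi\xi|^2\Big)^{1/2}.
\]
By the choice of $\xi$, the last integral equals $\int k|\nabla g|^2/g-\int kg$. So $(1+c)\int kg\le\int k|\nabla g|^2/g$ with $c=c(d,q)>0$. Since $|\int k\nabla g|=\int kg$, we may take $\vartheta_0=1/(1+c)$.
\end{proof}

For $0<q<1$ and $j=j_\eps$, define
\[
b(r)=\int_r^\infty t^{d-1}j(t)\,dt,\qquad k(r)=k_\eps(r)=\int_r^\infty t^{1-d}b(t)\,dt .
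\]
These functions decrease. Since $r^{n+s}j(r)$ is nondecreasing and at most $1$, the substitution $t\mapsto rt$ shows that $r^{1+s}b(r)$ and $r^{d-q}k(r)$ are nondecreasing and bounded. So \eqref{kcond} holds and, uniformly in $\eps$,
\begin{equation}\label{ker}
k(r)\lesssim r^{q-d},\qquad r^dj(r)\lesssim b(r)\lesssim b(2r).
\end{equation}
By Fubini's theorem,
\begin{equation}\label{fub}
\int_{\R^d}k(|x|)g(x)\,dx=\int_0^\infty b(r)\,r^{1-d}\Big(\int_{B_r}g\Big)dr .
\end{equation}

The following lemma transfers Lemma \ref{CS} to convex hypersurfaces.

\begin{lemm}\label{pt}
Let $0<q<1$ and $\vartheta=(1+\vartheta_0)/2$. Suppose bodies $K_i$ of class $C^\infty_+$ converge to a $C^1$ convex body, and let $0<\eps_i\le1$. Write $W=W_{K_i,\eps_i}$ and $k=k_{\eps_i}$. For each sufficiently small $\eta>0$ there are $\delta,C_\eta>0$ with the following properties. For all large $i$ and all $z\in\partial K_i$, the unit normals on $U(z)=\partial K_i\cap B(z,5\delta)$ are within $\eta$ of the normal at $z$, and
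\begin{gather}
\int_{U(z)}k(|z-z'|)M(z')\,d\hm(z')\le(1+C_0\eta)W(z),\label{P1}\\
\frac{|\nabla W(z)|^2}{W(z)}\le C_\eta+\int_{U(z)}k(|z-z'|)\Big(\vartheta\frac{|\nabla M|^2}M+C_\eta M^3\Big)(z')\,d\hm(z').\label{P2}
\end{gather}
The gradients are tangential, and $C_0$ depends only on $n$ and $q$.
\end{lemm}

\begin{proof}
Because the limit body is $C^1$, the normals of $K_i$ converge uniformly. So we can choose $\delta$ with the following property, for all large $i$ and all $z\in\partial K_i$. In suitable orthonormal coordinates centered at $z$, the part of $K_i$ in $\overline B_{5\delta}\times[-5\delta,5\delta]$ is the region above the graph of a convex function $\varphi$ with
\[
\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad|\nabla\varphi|\le\eta .
\]
Regard $M=\Div\big(\nabla\varphi/\sqrt{1+|\nabla\varphi|^2}\big)$ as a function of $x\in B_{5\delta}$. Then
\begin{equation}\label{ML}
M\le\Delta\varphi\le(1+|\nabla\varphi|^2)^{3/2}M .
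\end{equation}
On the graph, the area element, the length of a gradient, and $k(|z-z'|)$ agree with their counterparts in $\R^d$ up to factors $1+O(\eta)$. The set $U(z)$ contains the graph over $B_{4\delta}$ and is contained in the graph over $B_{5\delta}$. It therefore suffices to work in $\R^d$.

Extend $\varphi$ beyond $B_{5\delta}$ by its tangent line along each ray from $0$, and put $\bar\varphi(r)=\int_{S^{d-1}}\varphi(re)\,de$. Then $\bar\varphi'(r)=r^{1-d}\int_{B_r}\Delta\varphi$ for $r\le5\delta$, and $\bar\varphi'$ is constant afterwards. By \eqref{fub} and \eqref{ML},
\begin{equation}\label{P1f}
\int_{B_{5\delta}}kM\le\int_0^\infty b\,\bar\varphi'\,dr=\int_{\R^d}j(|x|)\varphi(x)\,dx\le(1+\eta)^{n+s}W(z).
\end{equation}
The last step holds because the region $\{0<x_n<\varphi(x)\}$ lies in $\Pi_z\setminus K_i$, and $x_n\le\eta|x|$ there. This gives \eqref{P1}.

To prove \eqref{P2}, put
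\[
m(r)=r^{1-d}\int_{B_r}M,\qquad\mathcal R=\int_0^{4\delta}b(r)m(r)^2\,\frac{dr}r .
\]
By H\"older's inequality, $m(r)^3/r^2\lesssim r^{1-d}\int_{B_r}M^3$. So \eqref{fub} and \eqref{P1f} give
\begin{equation}\label{R}
\mathcal R^2\le\int_0^{4\delta}b\,m\,dr\int_0^{4\delta}b\,\frac{m^3}{r^2}\,dr\lesssim W(z)\int_{B_{4\delta}}kM^3 .
\end{equation}
Since $\varphi$ is nonnegative and convex, for $r\le\delta$ we have
\begin{equation}\label{grad}
\sup_{B_r}|\nabla\varphi|\lesssim\frac1r\sup_{B_{3r/2}}\varphi\lesssim\frac{\bar\varphi(2r)}r\lesssim\bar\varphi'(2r)\lesssim m(2r).
\end{equation}

By \eqref{Weps} and the divergence theorem, the gradient of $W$ in $\rn$ at $z$ is $\int_{\partial K_i}j(|z'-z|)\,\nu_{K_i}(z')$. Its tangential part is
\[
\nabla W(z)=\int_{B_\delta}j\big(\sqrt{|x|^2+\varphi^2}\,\big)\nabla\varphi\,dx+O_\delta(1).
\]
The kernel here differs from $j(|x|)$ by at most $Cj(|x|)|\nabla\varphi|$, because $\varphi\le|x||\nabla\varphi|$. By \eqref{grad} and \eqref{ker}, replacing it by $j(|x|)$ makes an error $O(\mathcal R)$. The function $r\mapsto\int_{S^{d-1}}\nabla\varphi(re)\,de$ vanishes at $0$ and has derivative $r^{1-d}\int_{B_r}\nabla\Delta\varphi$. Integration by parts in $r$ now gives
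\[
\nabla W(z)=\int_0^\delta b(r)r^{1-d}\Big(\int_{\partial B_r}\Delta\varphi\,\frac x{|x|}\Big)dr+O(\mathcal R)+O_\delta(1).
\]
Next replace $\Delta\varphi$ by $M$. Let $r_l=2^{-l}\delta$. By \eqref{ML}, \eqref{grad} and \eqref{ker}, the error coming from $r_{l+1}\le r\le r_l$ is
\[
\lesssim b(r_l)\,m(2r_l)^2\lesssim\int_{2r_l}^{4r_l}b(r)m(r)^2\,\frac{dr}r .
\]
So the total error is again $O(\mathcal R)$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_\delta$, and supported in $B_{2\delta}$. Put $g=\chi^2M$. Since $\int_{B_{2\delta}}M=O_\delta(1)$, formula \eqref{fub} applied to $\nabla g$ yields
\[
\nabla W(z)=\int_{\R^d}k\,\nabla g+O(\mathcal R)+O_\delta(1).
\]
By Lemma \ref{CS}, \eqref{P1f}, \eqref{R} and $W\gtrsim1$,
\[
\frac{|\nabla W(z)|^2}{W(z)}\le(1+C_0\eta)\,\vartheta_0\int_{\R^d}k\frac{|\nabla g|^2}g+C_\eta\int_{B_{4\delta}}kM^3+C_\eta .
\]
Finally,
\[
|\nabla g|^2/g\le(1+\eta)\chi^2|\nabla M|^2/M+C_\eta M|\nabla\chi|^2,
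\]
and $\int kM|\nabla\chi|^2=O_\delta(1)$. For small $\eta$ the accumulated factor $(1+O(\eta))\vartheta_0$ is less than $\vartheta$. This proves \eqref{P2}.
\end{proof}

\section{An Estimate for Approximate Solutions}

In this section $0<q<1$, and $f$ is a positive Lipschitz function that satisfies \eqref{cent}. We run the maximization argument of \cite{LXYZ} with $P_\eps$ in place of $I_q$.

\begin{lemm}\label{appr}
There are positive numbers $\eps_i\to0$, smooth positive functions $f_i$ that converge uniformly to $f$ and have bounded Lipschitz norms, and bodies $K_i$ of class $C^\infty_+$ that converge to a convex body $K_0$, such that the following hold with $W_i=W_{K_i,\eps_i}$.
\begin{enumerate}
\item[(i)] The Gauss curvature of $K_i$ is a constant multiple of $W_i/(f_i\circ\nu_{K_i})$.
\item[(ii)] The measure $F_q(K_0,\cdot)$ is a positive multiple of $f\,dv$.
\item[(iii)] The integrals $\int_{\partial K_i}W_i$ are bounded.
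\end{enumerate}
\end{lemm}

\begin{proof}
Take $\eps_i=1/i$, and obtain $f_i$ by mollifying $f$ over the rotation group. This preserves \eqref{cent} and does not increase the Lipschitz norm. Maximize $P_{\eps_i}(L)$ over compact convex sets $L$ with $\int h_Lf_i\,dv\le1$.

Both functionals are continuous and translation invariant. If $0,x\in L$, then $\int(x\cdot v)_+f_i\,dv\le1$. So the admissible sets have diameters bounded independently of $i$. Thus maximizers $K_i$ exist, and after translation a subsequence converges to a set $K_0$. A fixed small ball $B$ is admissible for all $i$, so
\[
P_0(K_i)\ge P_{\eps_i}(K_i)\ge P_1(B)>0 .
\]
Hence $K_i$ and $K_0$ have interior points. We may assume that all of them contain a fixed ball about the origin. Then (iii) follows from $W_i\le W_{K_i,0}$ and the first formula in \eqref{var}.

If $\int h_Lf\,dv<1$, then $L$ is admissible for large $i$, and
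\[
P_0(L)=\lim P_{\eps_i}(L)\le\lim P_0(K_i)=P_0(K_0).
\]
By scaling, $K_0$ maximizes $I_q$ subject to $\int h_Lf\,dv\le1$. If $g$ is continuous and $\int gf\,dv=0$, the bodies $[h_{K_0}+tg]$ satisfy this constraint. So $\int g\,dF_q(K_0,\cdot)=0$ by \eqref{var}, which gives (ii).

Now let $\int gf_i\,dv=0$ and $L_t=[h_{K_i}+tg]$. The radial functions of $L_t$ and $K_i$ differ by $O(t)$, and $j_{\eps_i}$ is bounded. So \eqref{Weps} gives
\[
P_{\eps_i}(L_t)-P_{\eps_i}(K_i)=2\int_{L_t}W_i-2\int_{K_i}W_i+O(t^2).
\]
For almost every $v$, the derivative of $\rho_{L_t,0}(v)$ at $t=0$ is $g(\nu)/(v\cdot\nu)$, where $\nu$ is the normal of $K_i$ at its boundary point in the direction $v$; see \cite{HLYZ} or \cite[Lemma 5.1]{LXYZ}. Maximality therefore gives $\int_{\partial K_i}W_i\,(g\circ\nu_{K_i})=0$. Thus $\nu_{K_i}$ pushes $W_i\,d\hm$ forward to a positive multiple of $f_i\,dv$.

It follows that $K_i$ satisfies \eqref{MA} with $f_i$ in place of $f$ and a multiple of $W_i$ in place of $\wt V_{q-1}$. The function $W_i$ is smooth on $\rn$ and positive on $\partial K_i$. So \eqref{dbl} holds for $K_i$. Lemma \ref{strict} and repeated use of Caffarelli's theorem show that $K_i$ is of class $C^\infty_+$, and (i) follows.
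\end{proof}

The following proposition is the main estimate.

\begin{prop}\label{energy}
For the bodies of Lemma \ref{appr},
\[
\sup_i\int_{\partial K_i}W_i\,\big(A^{-1}(\nabla M,\nabla M)+M^3\big)<\infty .
\]
\end{prop}

\begin{proof}
All integrals are over $\partial K_i$ with $i$ large, and all constants are independent of $i$. Write $\nu=\nu_{K_i}$ and $G=W_i/(f_i\circ\nu)$, so that $G\approx W_i\gtrsim1$. Put
\[
X=\int G\,A^{-1}(\nabla M,\nabla M),\qquad Y=\int M\frac{|\nabla G|^2}G,\qquad Z=\int GM^3 .
\]
These are finite. By Lemmas \ref{AY} and \ref{appr}(i), $X\le Y$. Since $|\nabla(f_i\circ\nu)|\lesssim M$,
\[
Y\le(1+\eta)\int\frac M{f_i\circ\nu}\,\frac{|\nabla W_i|^2}{W_i}+C_\eta Z .
\]
Insert \eqref{P2}. The relation $z'\in U(z)$ is symmetric, and it implies that the values of $f_i\circ\nu$ at $z$ and $z'$ have ratio $1+O(\eta)$. Interchange the two integrations and use \eqref{P1}, \eqref{triv} and $\int M\lesssim1+Z$. The result is
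\[
Y\le(1+C\eta)\,\vartheta X+C_\eta(1+Z),
\]
with $C$ independent of $\eta$. Fix $\eta$ so that $(1+C\eta)\vartheta<1$. Then
\begin{equation}\label{XYZ}
X\le Y\le C_2(1+Z).
\end{equation}

It remains to bound $Z$. Let $0<\sigma<1/2$. By Theorem \ref{T2}(a), $K_0$ is $C^1$; this is also why Lemma \ref{pt} applies above. So there is a smooth vector field $\Xi$ on $\rn$ with $|\Xi-\nu|\le\sigma$ on $\partial K_i$ for all large $i$. Its tangential part $\Xi^\top$ satisfies $|\Xi^\top|\le\sigma$ and
\[
\Div_{\partial K_i}\Xi^\top=\Div_{\partial K_i}\Xi-M\,\Xi\cdot\nu\le C_\sigma-M/2 .
\]
Multiply by $GM^2$ and integrate by parts. Using \eqref{triv} and Lemma \ref{appr}(iii), we get
\begin{align*}
\frac Z2&\le C_\sigma\int GM^2+\sigma\int\big(M^2|\nabla G|+2GM|\nabla M|\big)\\
&\le C'_\sigma Z^{2/3}+\sigma\big(\sqrt{YZ}+2\sqrt{XZ}\big).
\end{align*}
By \eqref{XYZ}, the last term is at most $3\sigma\sqrt{C_2}\,(1+Z)$. Choosing $\sigma$ small bounds $Z$, and then \eqref{XYZ} bounds $X$.
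\end{proof}

\section{The Singular Set}

Part (b) of Theorem \ref{T2} is trivial for $q\ge1$, so let $0<q<1$. We prove (b) and (c) for the body $K=K_0$ of Lemma \ref{appr}. By the uniqueness theorem quoted in Section 2, every body with chord measure $f\,dv$ is homothetic to $K_0$, and so the general case follows.

Write $W=W_{K,0}$. If $z_i\in\partial K_i$ converge to $z$, then the normals converge too, since $K$ is $C^1$. Fatou's lemma gives
\begin{equation}\label{lsc}
W(z)\le\liminf_{i\to\infty}W_i(z_i).
\end{equation}
In the same way, $W$ is lower semicontinuous on $\partial K$.

Fix a gauge chart, with functions $u_i$ and $u$, and regard $W_i$, $W$ and $M$ as functions of $x$. On bounded sets $u_i\to u$ uniformly, and the parametrizations of $\partial K_i$ are uniformly bi-Lipschitz. In these coordinates the second fundamental form is $D^2u_i/(u_i|N_i|)$. Hence, on bounded sets,
\begin{equation}\label{chart}
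M\approx\Delta u_i,\qquad A^{-1}(\nabla M,\nabla M)\approx Q_i:=(D^2u_i)^{-1}(\nabla_xM,\nabla_xM).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}(b)]
The hypothesis on $q$ is equivalent to $(d-2)/4<q/(2-q)$. Choose $\gamma$ with
\[
\max\Big\{0,\frac{d-2}4\Big\}<\gamma<\frac q{2-q}.
\]
Fix $x_0$, and write $S_t=S(x_0,t)$ for $0<t\le2$. Convexity gives $|S_{2t}|\le2^d|S_t|$. The estimates below hold for each fixed $t\le1$ once $i$ is large, with constants independent of $t$ and $i$.

Let $a_t$ be the infimum of $W$ on $\overline{S_t}$. Apply \eqref{avg2} to $S_{2t}$. With \eqref{comp}, \eqref{MA} and \eqref{M1}, it gives
\[
a_t\gtrsim\fint_{S_{2t}}\Lambda\gtrsim\frac{|\partial u(S_{2t})|}{|S_{2t}|}\gtrsim\frac{t^d}{|S_t|^2}.
\]
Since also $a_t\gtrsim1$, we have $a_t|S_t|\gtrsim t^{d/2}$. By \eqref{lsc}, $W_i\ge a_t/2$ on $S_t$. Proposition \ref{energy} and \eqref{chart} therefore give
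\begin{equation}\label{Q}
\fint_{S_t}Q_i\lesssim t^{-d/2}.
\end{equation}

Let $L$ be a linear map such that $L^{-1}S_t$ lies between concentric balls of radii $1$ and $d$. We have $|u_i-\ell_{x_0}|\le3t$ on $S_{2t}$, and $S_t\subset\theta S_{2t}$ by \eqref{bal}. So the gradient of $(u_i-\ell_{x_0})\circ L$ is $O(t)$ on $L^{-1}S_t$. The divergence theorem then gives $\fint_{S_t}\tr(L^TD^2u_iL)\lesssim t$. Moreover,
\[
|L^T\nabla_xM|^2\le\tr(L^TD^2u_iL)\,Q_i .
\]
Let $M_t=\fint_{S_t}M$. The Poincar\'e inequality on $L^{-1}S_t$, the Cauchy--Schwarz inequality and \eqref{Q} yield
\[
|M_{t/2}-M_t|\lesssim\fint_{S_t}|M-M_t|\lesssim\fint_{S_t}|L^T\nabla_xM|\lesssim t^{(2-d)/4}.
\]
Since $M_1\lesssim1$, summation gives
\begin{equation}\label{up}
\fint_{S_t}\Delta u_i\lesssim t^{-\gamma},\qquad t=1,\tfrac12,\tfrac14,\dots
\end{equation}

Let $r=r(x_0,t)$. By \eqref{bal}, $S_t$ has width $\lesssim r$ in some direction $e$. Consider the lines parallel to $e$ that meet $S_{t/2}$. Their $(d-1)$-dimensional measure is $\gtrsim|S_t|/r$. On the chord that $S_t$ cuts from such a line, $u_i-\ell_{x_0}$ falls and rises again by at least $t/4$. So the integral of $\partial_e^2u_i$ over the chord is $\gtrsim t/r$. Hence $\fint_{S_t}\Delta u_i\gtrsim t/r^2$.

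Comparing with \eqref{up}, we get $r(x_0,t)^2\gtrsim t^{1+\gamma}$. Equivalently,
\[
(u-\ell_{x_0})(x_0+y)\lesssim|y|^{2/(1+\gamma)}\qquad\text{for small }y .
\]
Since $2/(1+\gamma)>2-q=1+s$, we conclude that $\Lambda(x_0)<\infty$. By \eqref{comp}, $z(x_0)\notin\Sigma$. The chart and the point were arbitrary, so $\Sigma$ is empty.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(c)]
Define measures on $\partial K_i$ by
\[
d\mu_i=\big(1+|\nabla M|^2/M+M^3\big)\,d\hm .
\]
Their masses are bounded, by Proposition \ref{energy}, \eqref{triv} and $W_i\gtrsim1$. Pass to a subsequence that converges weakly to a finite measure $\mu$. By \eqref{P2} and \eqref{ker},
\begin{equation}\label{riesz}
\big|\nabla\sqrt{W_i}\,(z)\big|^2\lesssim\int|z-z'|^{q-d}\,d\mu_i(z').
\end{equation}

Fix $\gamma$ with $d-2-q<\gamma<d-q$. Note that $\gamma>0$, since $d\ge3$. By Vitali's covering lemma, $\mathcal H^\gamma$-almost every $z_0\in\partial K$ satisfies
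\[
\sup_{r>0}r^{-\gamma}\mu(B(z_0,r))<\infty .
\]
It suffices to show that such a point is not in $\Sigma$.

Choose a gauge chart with $z(0)=z_0$. Average \eqref{riesz} over $x\in B_r$, $r\le1$. Since the parametrizations are uniformly bi-Lipschitz,
\[
\limsup_{i\to\infty}\ r^2\fint_{B_r}\big|\nabla_x\sqrt{W_i}\big|^2\lesssim r^2\int(r+|z_0-z'|)^{q-d}\,d\mu(z')\lesssim r^{\gamma-(d-2-q)} .
\]
The last exponent is positive. By the Poincar\'e inequality, the averages of $\sqrt{W_i}$ over successive dyadic balls thus differ, in the limit $i\to\infty$, by at most the terms of a convergent geometric series. The averages over $B_1$ are bounded by Lemma \ref{appr}(iii). Together with \eqref{lsc} and Fatou's lemma, this gives
\[
\fint_{B_r}\sqrt W\le C,\qquad r=1,\tfrac12,\tfrac14,\dots
\]
Since $W$ is lower semicontinuous, $W(z_0)\le C^2$. So $\mathcal H^\gamma(\Sigma)=0$. Now let $\gamma$ decrease to $d-2-q=n-3-q$.
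\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The necessity of \eqref{cent} is part of \cite[Theorem 1.1]{LXYZ}. For $q\ge1$, that theorem also provides a solution, and its set $\Sigma$ is empty. For $0<q<1$, a dilate of the body $K_0$ of Lemma \ref{appr} is a solution. Since $2(n-3)/(n+1)\le0$, we have just shown that its set $\Sigma$ is empty. In both cases the solution is of class $C^\infty_+$ by Theorem \ref{T2}(a).
\end{proof}

\begin{rema}\label{zero}\rm
For $n=3$ and $q=0$, the chord Minkowski problem is Christoffel's problem, where it is classical that positivity and \eqref{cent} do not suffice (see \cite{S14}). Here is an example. Up to a positive factor, $F_0(K,\cdot)$ is the distribution $\Delta h_K+2h_K$ on $S^2$. The solutions of $\Delta h+2h=1+3v_3^2$ are $h=\frac54-\frac34v_3^2$ plus a linear function. Along a meridian, $h''+h=-\frac14$ at the equator, so none of them is a support function. Thus, among the indices $q\ge0$, Theorem \ref{T1} holds in $\R^3$ exactly when $q>0$.
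\end{rema}

\end{document}
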